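\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\let\eps\varepsilon
\renewcommand{\d}{{\mathrm d}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{A pigeonhole approach to Zudilin's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zudilin's determinantal criterion establishes the irrationality of a number from approximations that may be too weak for the classical test, provided that they are the moments of a positive measure. In this note we derive the criterion from the pigeonhole principle and the addition formula for the cosine. No determinant, transfinite diameter or convex body theorem is involved. We also check that the criterion applies, with no adaptation, to $\pi$ as well as to $\log2$ and $\log3$.
\end{abstract}

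\maketitle

\section{Two irrationality criteria}
\label{s:crit}

A rational number $\xi$ with denominator $q$ has the property that all nonzero elements of $\mathbb Z\xi+\mathbb Z$ are at least $1/q$ in absolute value. This gives the classical criterion: \emph{if $\mathbb Z\xi+\mathbb Z$ has nonzero elements arbitrarily close to $0$, then $\xi$ is irrational.}

In practice a real number $\xi$ comes with linear forms
$$
r_n=a_n\xi-b_n,\qquad a_n,b_n\in\mathbb Q,
$$
positive integers $\delta_n$, and positive constants $C_1,C_2,\eps,\Delta$ such that, for every $n\ge1$,
\begin{itemize}
\item[(a)] $0<r_n\le C_1\eps^n$;
\item[(b)] $\delta_na_n$ and $\delta_nb_n$ are integers;
\item[(c)] $\delta_n<C_2\Delta^n$.
\end{itemize}
The numbers $\delta_nr_n$ then settle the matter when $\eps\Delta<1$. Zudilin \cite{Zu17} found a different sufficient condition under two more hypotheses:
\begin{itemize}
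\item[(d)] $r_n=\int_\gamma z^n\omega$, where $z\ge0$ is a non-constant continuous function on a domain $\gamma\subset\mathbb R^m$, and the measure $\omega$ is a positive differential form on~$\gamma$;
\item[(e)] $\delta_n\mid\delta_{n+1}$.
\end{itemize}

\begin{prop}[{\cite[Proposition 2]{Zu17}}]
\label{main}
If \textup{(a)--(e)} hold and $\eps\Delta^{3/2}/4<1$, then $\xi$ is irrational.
\end{prop}

The proof in \cite{Zu17} forms the Hankel determinants of the sequence $r_n$, identifies them with $n$-fold integrals of squared Vandermonde determinants by Heine's formula, and estimates the integrals by quoting the transfinite diameter of an interval. Brown \cite{Br26} extends this scheme to several variables and adds Minkowski's theorem to it, in order to pass from small determinants to small linear forms. For denominators built from least common multiples, the same threshold comes out of the much more general holonomy bounds of Calegari, Dimitrov and Tang \cite{CDT24}.

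The purpose of this note is to reduce Proposition~\ref{main} directly to the classical criterion, by one application of the pigeonhole principle. The proof, in Section~\ref{s:proof}, quotes no other result. Its closest relative known to us is the ``dynamic box principle'' of Perelli and Zannier, as presented in \cite[Appendix~B]{CDT24}. Sections~\ref{s:log} and~\ref{s:pi} recover the two applications stated as theorems in \cite{Zu17}, and Section~\ref{s:comm} compares the argument with the determinantal one.

\section{Proof of the criterion}
\label{s:proof}

Hypotheses (a) and (d) force $z\le\eps$ almost everywhere: for $\lambda>\eps$, the measure of the set $\{z\ge\lambda\}$ is at most $r_n/\lambda^n$, which tends to~$0$. For $P,Q\in\mathbb R[t]$ put
$$
\langle P,Q\rangle=\int_\gamma P(z)Q(z)\,z\,\omega,
\qquad\text{so that}\quad \langle t^j,t^k\rangle=r_{j+k+1}.
$$
If $P\ne0$ then $\langle P,P\rangle>0$, because $z$ takes infinitely many values and so the continuous function $P(z)^2z\ge0$ does not vanish identically.

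Write $\rho=\eps/4$. The identity $\cos(k+1)\varphi+\cos(k-1)\varphi=2\cos\varphi\cos k\varphi$ shows that $2\cos k\varphi$ is a monic polynomial of degree $k$ in $2\cos\varphi$ when $k\ge1$. Thus $T_0=1$ and $T_k(2\rho+2\rho\cos\varphi)=2\rho^k\cos k\varphi$ for $k\ge1$ define \emph{monic} polynomials of degree $k$, the Chebyshev polynomials, and
\begin{equation}
|T_k|\le2\rho^k\qquad\text{on }[0,\eps].
\label{eq:T}
\end{equation}

\begin{proof}[Proof of Proposition~\textup{\ref{main}}]
Given $q>0$, we look for a nonzero element of $\mathbb Z\xi+\mathbb Z$ of absolute value less than $1/q$. Let $C=4qC_2r_1$. Since $\rho\Delta^{3/2}<1$, we can fix $n\ge1$ with
\begin{equation}
\prod_{k=0}^{n-1}\bigl(4Cn\Delta^{n+k}\rho^{2k}\bigr)
=\bigl(4Cn\Delta\,(\rho\Delta^{3/2})^{n-1}\bigr)^n<1.
\label{eq:n}
\end{equation}
Then take $H$ so large that $A_k=H\rho^{-k}$ and $B_k=CnH\Delta^{n+k}\rho^k$ are at least~$1$. Here and below $k$ runs over $0,\dots,n-1$.

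\emph{Pigeons.} These are the polynomials
$$
P=c_0T_0+\dots+c_{n-1}T_{n-1},\qquad c_k\in[-A_k,A_k],
$$
that lie in $\mathbb Z[t]$. Choose $c_{n-1},\dots,c_0$ in this order. As $T_k$ is monic, the coefficient of $t^k$ in $P$ is an integer exactly when $c_k$ lies in a translate of $\mathbb Z$ determined by the earlier choices. This leaves at least $\lfloor2A_k\rfloor\ge A_k$ values for $c_k$, so there are at least $\prod_kA_k$ pigeons.

\emph{Holes.} By \eqref{eq:T}, every pigeon satisfies $|P|\le2nH$ on $[0,\eps]$, hence
$$
|q\delta_{n+k}\langle P,T_k\rangle|\le qC_2\Delta^{n+k}\cdot2nH\cdot2\rho^k\cdot r_1=B_k.
$$
Sort the pigeons by the $n$ integers $\lfloor q\delta_{n+k}\langle P,T_k\rangle\rfloor$. There are at most $\prod_k(2B_k+2)\le\prod_k(4B_k)$ holes.

Inequality \eqref{eq:n} says that $\prod_k(4B_k)<\prod_kA_k$. So two pigeons share a hole, and their difference is a nonzero $Q\in\mathbb Z[t]$ of degree less than $n$ with
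$$
|\delta_{n+k}\langle Q,T_k\rangle|<1/q\qquad\text{for all }k.
$$
Since $\langle Q,Q\rangle>0$, the products $\langle Q,T_k\rangle$ do not all vanish. Take the \emph{least} $k$ with $\langle Q,T_k\rangle\ne0$. As $T_k-t^k$ is a combination of $T_0,\dots,T_{k-1}$, we have $\langle Q,T_k\rangle=\langle Q,t^k\rangle$, which is an integer combination of $r_{k+1},\dots,r_{k+n}$. By (b) and (e), the nonzero number $\delta_{n+k}\langle Q,T_k\rangle$ lies in $\mathbb Z\xi+\mathbb Z$, as required.
\end{proof}

\section{An application to logarithms}
\label{s:log}

For the applications we need one fact about $d_n=\lcm(1,\dots,n)$, namely Hanson's elementary bound $d_n<3^n$ for all $n\ge1$ \cite{Ha72}. The integrals in this section are those of \cite{Zu17}.

For an integer $a\ge2$ take
$$
z=\frac{(x-1)(a-x)}x=a+1-x-\frac ax,\qquad \omega=\frac{\d x}x,\qquad \gamma=(1,a),
$$
so that $0<z\le(\sqrt a-1)^2$. The power $z^n$ is an integer combination of $1$ and of the functions $x^k$ and $(a/x)^k$ with $1\le k\le n$. Their integrals are
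$$
\int_\gamma\omega=\log a
\qquad\text{and}\qquad
\int_\gamma x^k\omega=\int_\gamma(a/x)^k\omega=\frac{a^k-1}k.
$$
Hence $r_n=\int_\gamma z^n\omega$ satisfies $d_nr_n\in\mathbb Z\log a+\mathbb Z$.

\begin{theorem}
Neither $\log2$ nor $\log3$ is rational.
\end{theorem}

\begin{proof}
For $a=2$ and $a=3$, hypotheses (a)--(e) hold with $\delta_n=d_n$, $\Delta=3$ and $\eps=(\sqrt3-1)^2$. Here $\eps\Delta^{3/2}/4=3\sqrt3-9/2=0.696\ldots<1$.
\end{proof}

\section{An application to \texorpdfstring{$\pi$}{pi}}
\label{s:pi}

Now take $z=\cos\varphi+\sin\varphi-1$, $\omega=\d\varphi$ and $\gamma=(0,\pi/2)$, so that $0<z\le\sqrt2-1$. The substitution $t=\tan(\varphi/2)$ gives
$$
r_n=\int_\gamma z^n\omega=2^{n+1}\int_0^1\frac{t^n(1-t)^n}{(1+t^2)^{n+1}}\,\d t.
$$
Up to scaling, these are the integrals of \cite{Be00} and \cite{Zu17}. The scaling in \cite{Zu17} calls for an adaptation of the criterion; the present one does not.

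With $x=e^{i\varphi}$ we have $(1+i)z=x+i/x-1-i$, so $(1+i)^nz^n$ is a $\mathbb Z[i]$-combination of the powers $x^k$ with $|k|\le n$. The integral $\int_\gamma x^k\omega$ equals $\pi/2$ for $k=0$ and $(i^k-1)/(ik)$ otherwise. Therefore
$$
2(1+i)^nd_nr_n\in\mathbb Z[i]\,\pi+\mathbb Z[i].
$$
Multiplying by the Gaussian integer $2^{\lceil n/2\rceil}/(1+i)^n$ and taking real parts, we obtain
$$
\delta_nr_n\in\mathbb Z\pi+\mathbb Z,
\qquad\text{where}\quad
\delta_n=2^{\lceil n/2\rceil+1}d_n<3\,(3\sqrt2)^n.
$$

\begin{theorem}
The number $\pi$ is not rational.
\end{theorem}

\begin{proof}
Hypotheses (a)--(e) hold with $\eps=\sqrt2-1$ and $\Delta=3\sqrt2$, and $\eps\Delta^{3/2}/4=0.904\ldots<1$.
\end{proof}

\section{Commentary}
\label{s:comm}

The proof uses $r_n$ only for $n\ge1$, so the total mass of $\omega$ may be infinite. It works for any measure $\omega$ and measurable $z\ge0$, as long as $\omega$ is not carried by finitely many level sets of~$z$. This proviso is also what makes the determinants in \cite{Zu17} positive. It cannot be dropped, as $\xi=0$ and $r_n=1+2^n$ show, with $\eps=2$ and $\Delta=1$.

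The argument is quantitative. For any $n\ge1$, inequality \eqref{eq:n} holds with $1/q=17C_2r_1\Delta\,n(\rho\Delta^{3/2})^{n-1}$. So (a)--(e) yield integers $p_n,q_n$ with
$$
0<|q_n\xi-p_n|<17C_2r_1\Delta\,n\,\bigl(\eps\Delta^{3/2}/4\bigr)^{n-1}.
$$
That small linear forms exist under the hypotheses of Proposition~\ref{main} was shown in \cite{Br26}, as a consequence of the estimate for the determinant. Here they are obtained without it.

The shape of the threshold can be read off from \eqref{eq:n}. The bound \eqref{eq:T} is used twice, once to make the pigeons many and once to make the holes few, and this gives $\rho^{2k}$. The denominators cost $\Delta^{n+k}$. On average $k$ is about $n/2$, whence $\rho\Delta^{3/2}$.

The polynomials $T_k$ also shorten the determinantal route, if one takes for granted the positivity of Gram determinants, their invariance under unitriangular changes of basis, and Hadamard's inequality. These give
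$$
0<\det_{0\le j,k<n}(r_{j+k+1})=\det_{0\le j,k<n}\langle T_j,T_k\rangle\le\prod_{k=0}^{n-1}(4r_1\rho^{2k}).
$$
If $\xi=p/q$, then the determinant times $\prod_{k=0}^{n-1}(q\delta_{n+k})$ is a positive integer, as in \cite{Zu17}, and this contradicts \eqref{eq:n}. Bounding a Hankel determinant through a basis of small monic polynomials is a classical device; see P\'olya \cite{Po28} and, for a recent use, \cite[Section~4]{FLSZ26}. It produces a small polynomial of degree at most $n$ in $\xi$, whereas Section~\ref{s:proof} needs none of these facts and produces a linear form.

\section*{Acknowledgements}

The criterion and its applications are Zudilin's, and the scalar product attached to (d) is pointed out in \cite[Section~5]{Zu17}. Several older ideas enter the proof. Finding small integer polynomials through an orthogonal expansion goes back to Hilbert \cite{Hi94}. Making coefficients integral one at a time, from the top, along a basis of small monic polynomials is a standard step in approximation by integer polynomials, in the tradition of Kakeya and Fekete; see \cite{Fe80}. Combining the pigeonhole principle with the integrality of a first nonvanishing term is the idea of the Perelli--Zannier method in \cite[Appendix~B]{CDT24}. The contribution of this note is to run the count in the Chebyshev basis on both sides, which gives exactly Zudilin's threshold.

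\end{document}
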